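\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\baselineskip=16pt

\title[Reductions preserved by the Einstein--Hermitian connection]
{Reductions of structure group preserved by the Einstein--Hermitian
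connection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a connected reductive complex linear algebraic group, and let
$H\subset G$ be a closed complex subgroup, not assumed to be reductive,
algebraic or connected. We give a necessary and sufficient condition for a
holomorphic reduction $E_H$ of a polystable $G$--bundle over a compact
K\"ahler manifold to be preserved by the Einstein--Hermitian connection. For
algebraic $H$ the condition is $\deg\ad(E_H)=0$. This extends a theorem of
Biswas on reductive reductions of stable bundles. We then find all $H$ to
which some stable $G$--bundle reduces, and prove that among these Biswas's
theorem holds exactly for the reductive algebraic ones. For polystable
bundles the conclusion holds for many nonreductive subgroups as well. We find
all of them that have finitely many components.
\end{abstract}

\maketitle

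\section{Introduction}

Let $G$ be a connected reductive linear algebraic group over $\C$, with
center $Z$. Biswas proved in \cite[Theorem 1.1]{Bi} that the
Einstein--Hermitian connection on a stable $G$--bundle over a compact
K\"ahler manifold preserves every holomorphic reduction to a reductive
subgroup. He used this to answer a question of Balaji and Koll\'ar on
holonomy \cite{BK}. The aim here is to find the exact range of validity of
his theorem, both for an individual reduction and as a property of the
subgroup.

Let $H\subset G$ be any closed complex Lie subgroup. Write $H_0$ for its
identity component, and $H_a$ for the largest connected algebraic subgroup of
$G$ contained in $H$. Their Lie algebras are $\fh$ and $\fh_a$. A holomorphic
principal bundle is called \emph{\'etale trivial} if its pullback to some
finite \'etale cover is holomorphically trivial. Our first result treats an
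individual reduction (Theorem \ref{thm1}).

\begin{theorem}\label{th.a}
Let $E_H$ be a holomorphic reduction of a polystable $G$--bundle over a
compact K\"ahler manifold. Then $\deg\ad(E_H)\le 0$. The Einstein--Hermitian
connection preserves $E_H$ if and only if $\deg\ad(E_H)=0$ and the principal
$H/H_a$--bundle $E_H/H_a$ is \'etale trivial.
\end{theorem}

If $H$ is algebraic, the second condition is automatic. If $H$ is also
reductive, so is the first, and we recover the theorem of \cite{Bi}. The
proof works for Gauduchon metrics too.

Next we classify subgroups. Let $[H,H]$ be the abstract commutator subgroup
of $H$, and consider the following condition.
\begin{enumerate}
\item[$(*)$] There is an $X\in\fh$ such that
$\exp(2\pi\sqrt{-1}X)\in[H,H]$, and
$\operatorname{trace}(\ad(X)|_{\fp})<0$ for the Lie algebra $\fp$ of every
maximal proper parabolic subgroup $P\subset G$ containing $H$.
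\end{enumerate}
For stable bundles the classification covers all closed complex subgroups
(Theorem \ref{thm2}).

\begin{theorem}\label{th.b}
Some stable $G$--bundle over some compact K\"ahler manifold has a holomorphic
reduction to $H$ if and only if $H$ satisfies $(*)$. If $H$ satisfies $(*)$
and is not a reductive algebraic subgroup, then some stable $G$--bundle over
a compact Riemann surface has a holomorphic reduction to $H$ which is not
preserved by the Einstein--Hermitian connection.
\end{theorem}

So the statement of \cite[Theorem 1.1]{Bi} is true for $H$ in precisely two
cases: $H$ is reductive algebraic, or $(*)$ fails and the statement is
vacuous. For polystable bundles the answer is different (Theorem
\ref{thm3}).

\begin{theorem}\label{th.c}
Assume that $H$ has finitely many components. Every holomorphic reduction to
$H$ of every polystable $G$--bundle, over every compact K\"ahler manifold, is
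preserved by the Einstein--Hermitian connection if and only if
\begin{itemize}
\item the variety $G/H_aZ$ is quasi--affine, and
\item every semisimple element of $\fg$ that lies in $\fh$ lies in $\fh_a$.
\end{itemize}
For algebraic $H$ this just says that $G/HZ$ is quasi--affine. If either
condition fails, there is a counterexample over every compact Riemann surface
of positive genus.
\end{theorem}

The conditions hold for all unipotent algebraic subgroups. They also hold for
the non-algebraic group $\exp(\C(X_s+X_n))$, where $X_s$ is semisimple, $X_n$
is nilpotent, both are nonzero, and they commute. Theorem \ref{th.c} is false
without the assumption on the components (Example \ref{ex1}), and for
polystable bundles we do not classify the subgroups with infinitely many
components.

Regarding earlier work, the polystable case with $H$ the normalizer of a
torus is treated by Biswas and Machu \cite{BM}. Einstein--Hermitian
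connections for disconnected reductive groups are constructed in \cite{BG}.
Minimal reductive reductions are studied without connections in \cite{Bog},
\cite{OS} and \cite{BO}. For nonreductive structure groups, Garc\'ia-Prada
and Ruiz-Cases \cite{GR} modify the Einstein--Hermitian equation, whereas we
keep the usual connection on the $G$--bundle.

Theorem \ref{th.a} is an application of the classical Bochner method. Most of
the work lies in the constructions needed for the other two theorems. In
Section \ref{se3} we obtain stable bundles by smoothing nodal curves. For
discrete $H$, the existence question there is close to those studied by
isomonodromic deformation in \cite{BHH} and \cite{LL}; we allow the genus to
grow, and do not use these papers. In Section \ref{se4} we use an argument of
Grauert--M\"ulich type \cite{GM} on $\PP^1$, together with the theory of
observable subgroups.

\section{Einstein--Hermitian connection and the degree of a reduction}
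\label{se2}

Base manifolds, and their finite \'etale covers, are compact, connected and
of positive dimension. Modules are finite dimensional, and they are algebraic
when the group is algebraic. For a principal $H$--bundle $E_H$, the bundle
associated to a module $V$ or a character $\chi$ is written $E_H(V)$ or
$E_H(\chi)$. The extension of $E_H$ to $G$ is written $E_G$. The Zariski
closure of $H$ in $G$ is $\overline H$.

Two connected algebraic subgroups of $G$ generate a connected algebraic
subgroup, so $H_a$ is well defined. It is normal in $H$, hence in
$\overline H$.

\begin{lemma}\label{lem1}
The following statements hold.
\begin{enumerate}
\item Every compact subgroup of $H/H_a$ is finite.
\item The complex Lie group $A:=H_0/H_a$ is a vector group.
\item If $H$ is not algebraic, then $H/H_a$ has an element of infinite order.
\item Let $F$ be the $H/H_a$--bundle over a compact complex manifold $M$
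induced from the $A$--bundle with class $\alpha\in H^1(M,\cO_M)\otimes A$.
Then $F$ is \'etale trivial if and only if $\alpha=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H/H_a$ is a closed complex subgroup of the linear algebraic group
$\overline H/H_a$, and it contains no nontrivial connected algebraic
subgroup. The Zariski closure of a compact connected subgroup of $H/H_a$ is
its complexification, which lies in $H/H_a$. This gives (1).

The Lie algebra $[\fh,\fh]$ is algebraic \cite[Corollary 7.9]{Bor}, so $A$ is
abelian. By (1) it contains no circle, which gives (2).

By a theorem of Schur, a torsion subgroup of $\mathrm{GL}(n,\C)$ is conjugate
to a subgroup of $\mathrm U(n)$ \cite[\S 36]{CR}. So if $H/H_a$ is torsion,
it is compact, hence finite, and $H$ is algebraic. This gives (3).

For (4), note that $F/A$ is a trivial covering. Thus a section of $F$ over a
finite \'etale cover can be translated, by a constant element of $H/H_a$,
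into the given $A$--bundle. So $F$ becomes trivial on a cover exactly when
$\alpha$ pulls back to zero. Pullback is injective on $H^1(M,\cO_M)$, because
of the trace map.
\end{proof}

In the rest of this section, $M$ is a compact complex manifold with a
Gauduchon form $\omega$, for instance a K\"ahler form. Degrees are taken with
respect to $\omega$. Let $E_G$ be a holomorphic $G$--bundle over $M$ with an
\emph{Einstein--Hermitian connection} $\nabla$. This means that $\nabla$ is
compatible with the holomorphic structure, that it comes from a smooth
reduction to a maximal compact subgroup, and that its curvature satisfies
\[
\sqrt{-1}\,\Lambda_\omega{\mathcal K}(\nabla)\,=\,\theta
\]
for some $\theta\in\operatorname{Lie}(Z)$. The element $\theta$ acts on every
$Z$--module semisimply, with real eigenvalues. When $\omega$ is K\"ahler,
such a connection exists if and only if $E_G$ is polystable, and it is then
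unique \cite{RS}, \cite[Theorem 0.1]{AB}.

A reduction $E_H\subset E_G$ is \emph{preserved} if the horizontal spaces of
$\nabla$ at the points of $E_H$ are tangent to $E_H$. This can be checked on
a finite \'etale cover, where the pullback of $\nabla$ is again
Einstein--Hermitian. If $E_H$ is preserved, the holonomy group at a point of
$E_H$ has compact closure in $H$.

Suppose that $E_N$ is a preserved reduction to an algebraic subgroup
$N\supset Z$, and that $V$ is an $N$--module on which $\theta$ acts as a
scalar $c$. Then $E_N(V)$ has a parallel Hermitian metric, so it is an
Einstein--Hermitian vector bundle with constant $c$. We use two standard
facts about such bundles; see \cite[Chapters III and V]{Ko} and
\cite[\S\S 2.2, 2.3]{LT}.
\begin{enumerate}
\item[(B1)] If $c<0$, there is no nonzero holomorphic section. If $c=0$,
every holomorphic section is parallel.
\item[(B2)] If $c=0$, every holomorphic subbundle has degree at most zero,
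with equality if and only if the subbundle is parallel.
\end{enumerate}

\begin{theorem}\label{thm1}
Let $E_H\subset E_G$ be a holomorphic reduction to a closed complex subgroup
$H$. Then $\deg\ad(E_H)\le 0$. The connection $\nabla$ preserves $E_H$ if and
only if $\deg\ad(E_H)=0$ and $E_H/H_a$ is \'etale trivial.
\end{theorem}

\begin{proof}
The inequality is (B2) for $\ad(E_H)\subset\ad(E_G)$. If $E_H$ is preserved,
then $\ad(E_H)$ is parallel and has degree zero. Moreover, the induced
connection on $E_H/H_a$ has finite holonomy by Lemma \ref{lem1}(1). So this
bundle has a horizontal, hence holomorphic, section over a finite \'etale
cover.

For the converse, first let $H$ be algebraic, with $\deg\ad(E_H)=0$. Let $N$
be the normalizer of $H_0$ in $G$; it contains $H$ and $Z$. The reduction
$E_N:=E_HN$ consists of the points of $E_G$ which identify $\fh$ with the
fiber of $\ad(E_H)$. By (B2) the subbundle $\ad(E_H)$ is parallel, so $E_N$
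is preserved.

The variety $N/H$ is affine, being the quotient of the linear algebraic group
$N/H_0$ by a finite subgroup. Hence there are an $N$--module $V$ and a vector
$v\in V$ with stabilizer $H$ and closed orbit $Nv$. Decompose
\[
V\,=\,\bigoplus_{c\in{\mathbb R}}V_c\, ,\qquad v\,=\,\sum_c v_c
\]
according to the eigenvalues of $\theta$. Each $V_c$ is an $N$--submodule.
Each $v_c$ is fixed by $H$, so it defines a holomorphic section of
$E_H(V_c)=E_N(V_c)$. By (B1) we have $v_c=0$ for $c<0$. Therefore
\[
v_0\,=\,\lim_{t\to+\infty}\exp(-t\theta)v
\]
lies in the closed orbit $Nv$. It follows that $v\in Nv_0\subset V_0$. By
(B1) again, the section defined by $v$ is parallel. Regard it as an
equivariant map $s:E_N\longrightarrow V$. Then $s$ is constant along
horizontal curves, and $E_H=s^{-1}(v)$. Thus $E_H$ is preserved.

Now let $H$ be arbitrary, and assume the two conditions. After passing to a
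finite \'etale cover, $E_H$ has a holomorphic reduction $E_{H_a}$ to $H_a$.
The normal subgroup $H_a$ acts trivially on $\fh/\fh_a$, so
$\deg\ad(E_{H_a})=\deg\ad(E_H)=0$. By the algebraic case $E_{H_a}$ is
preserved, and hence so is $E_H=E_{H_a}H$.
\end{proof}

For $z\in E_G$, the Zariski closure ${\mathcal H}_z$ of the holonomy group at
$z$ is reductive. The parallel translates of $z$, multiplied by
${\mathcal H}_z$, form a preserved holomorphic reduction $E^z$ to
${\mathcal H}_z$. Any two of the $E^z$ differ by a right translation. The
next statement extends \cite[Theorem 1.2]{Bi}.

\begin{corollary}\label{cor1}
Among the holomorphic reductions $E_H$ of $E_G$ to algebraic subgroups with
$\deg\ad(E_H)=0$, the minimal ones under inclusion are exactly the $E^z$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm1}, each $E^z$ is such a reduction, and each such $E_H$
contains $E^z$ for all $z\in E_H$. An inclusion $E^{z'}\subset E^z$ is an
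equality, because an algebraic subgroup does not properly contain a conjugate
of itself.
\end{proof}

\section{Reductions of stable bundles}\label{se3}

Maximal parabolic subgroups are understood to be proper. For such a subgroup
$P$, let $\delta_P$ be the character $\det(\Ad|_{\fp})$ of $P$. If $E_G$ is
stable, then $\deg\ad(E_P)<0$ for every holomorphic reduction $E_P$ to a
maximal parabolic subgroup. Over a compact Riemann surface this is the
definition of stability, and it is an open condition in holomorphic families
\cite{Ra}.

Over a Riemann surface $C$, the holomorphic structures on a smooth
$H$--bundle form an affine space modeled on the smooth $(0,1)$--forms $\beta$
with values in the adjoint bundle. The structures $\db+s\beta$, $s\in\C$,
define a holomorphic bundle over $C\times\C$.

We first find the possible degrees of $H$--bundles. The map
\[
\fh\,\longrightarrow\, H/[H,H]\, ,\qquad
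X\,\longmapsto\,\exp(2\pi\sqrt{-1}X)
\]
is a homomorphism, because the abelianization of the universal cover of $H_0$
is the vector group $\fh/[\fh,\fh]$. Let $D_H\subset\fh$ be its kernel. For
any holomorphic character $\chi$ of $H$ we have $d\chi(D_H)\subset\Z$.

\begin{lemma}\label{lem2}
\mbox{}
\begin{enumerate}
\item Given $X\in D_H$ and $\gamma\in H$, there is a holomorphic $H$--bundle
$E_H$ over a compact Riemann surface of genus at least two such that
$\deg E_H(\chi)=d\chi(X)$ for all holomorphic characters $\chi$, and the
monodromy group of the covering $E_H/H_0$ contains $\gamma H_0$.
\item If $d\chi$ vanishes on $D_H$, then $\deg E_H(\chi)=0$ for every
holomorphic $H$--bundle over every compact K\"ahler manifold.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\exp(2\pi\sqrt{-1}X)$ as a product of $g\ge2$ commutators, one of
which is $[\gamma,1]$. Take a compact Riemann surface $C$ of genus $g$ and a
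point $x\in C$. The product defines a flat $H$--bundle over
$C\setminus\{x\}$. Its monodromy group contains $\gamma$, and its monodromy
around $x$ is $\exp(2\pi\sqrt{-1}X)$. Over a punctured disc at $x$, with
coordinate $u$, it is isomorphic to the trivial bundle with the connection
$d-X\,du/u$. Extend the bundle across $x$ using this trivialization. Then
$E_H(\chi)$ has a logarithmic connection whose only residue is $-d\chi(X)$,
so its degree is $d\chi(X)$.

(2) The group $\fh/D_H$ embeds in the abelian group $H/[H,H]$, and $\C$ is
divisible. Hence there is a homomorphism $f:H\longrightarrow\C$ with
$f(\exp X)=d\chi(X)$ for all $X\in\fh$. This identity shows that $f$ is
holomorphic and that $\chi e^{-f}$ is locally constant. The line bundle
$E_H(e^f)$ is topologically trivial, and $E_H(\chi e^{-f})$ is flat. So the
real first Chern class of $E_H(\chi)$ vanishes.
\end{proof}

For a subbundle $F\subset E_H(V)$ and a point $z\in E_H$ over $x$, let
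$F(z)\subset V$ be the subspace that $z$ identifies with $F_x$.

\begin{lemma}\label{lem3}
Let $F\subset E_H(V)$ be a holomorphic subbundle over a compact Riemann
surface $C$. If every $F(z)$ is an $H$--submodule of $V$, then
$\deg F\le\deg E_H(F(z))$ for all $z$.
\end{lemma}

\begin{proof}
Taking an exterior power, we may assume that $F$ has rank one. The line
$F(z)$ depends only on the image of $z$ in $C$. We get a continuous map from
$C$ to the finite disjoint union of the spaces $\PP(V_\chi)$, where $V_\chi$
is the subspace on which $H$ acts by the character $\chi$. Its image lies in
a single $\PP(V_\chi)$. So $F$ is a subbundle of a direct sum of copies of
$E_H(\chi)$.
\end{proof}

The next proposition shows that the obvious numerical condition for stability
becomes sufficient once we may attach handles.

\begin{proposition}\label{prop1}
Let $E_H$ be a holomorphic $H$--bundle over a compact Riemann surface $C$.
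Assume that $\deg E_H(\delta_P)<0$ for every maximal parabolic subgroup
$P\supset H$. Then there are a compact Riemann surface $C'$, obtained from
$C$ by removing disjoint discs and attaching handles, and a holomorphic
$H$--bundle $E'_H$ over $C'$, equal to $E_H$ outside the discs, such that
$E'_G$ is stable.
\end{proposition}

\begin{proof}
Set $V=\bigwedge\fg$ and $\cV=E_H(V)$. Let $Y\subset\PP(V)$ be the set of the
lines $\det\fp$, where $P$ runs over all maximal parabolic subgroups. It is a
finite union of closed $G$--orbits. Call a holomorphic line subbundle
$L\subset\cV$ \emph{parabolic} if $L(z)\in Y$ for all $z$. These are the
bundles $\det\ad(E_P)$ for the reductions of $E_G$ to maximal parabolic
subgroups. So $E_G$ is stable if and only if all of them have negative
degree.

\smallskip\noindent
\emph{Choice of nodes.}
Let $Q$ be the set of parabolic line subbundles of nonnegative degree. We may
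assume that it is nonempty. The degrees of its members are bounded above,
say by $m$. So $Q$ is a subset of a finite union of Quot schemes of $\cV$,
and it is a noetherian space in the Zariski topology.

A \emph{node} will mean a triple $(x,y,\phi)$, where $x\ne y$ are points of
$C$ and $\phi:(E_H)_x\longrightarrow(E_H)_y$ is $H$--equivariant. The induced
isomorphism $\cV_x\longrightarrow\cV_y$ is also denoted by $\phi$. The node
\emph{breaks} $L$ if $\phi(L_x)\ne L_y$. For a fixed node this is an open
condition on $L\in Q$.

Take $L\in Q$. The points of $C$ over which the line $L(z)$ is $H$--stable
form a closed analytic subset. If $L(z)=\det\fp$ is $H$--stable, then
$H\subset P$, and $H$ acts on this line by $\delta_P$. By Lemma \ref{lem3}
and the hypothesis, the subset is not all of $C$. So it is finite. For $x$
outside it and any $y\ne x$, the line $\phi(L_x)$ is not independent of
$\phi$. Hence $L$ is broken by a node whose points avoid any prescribed
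finite set.

Since $Q$ is noetherian, adding nodes one at a time gives a finite collection
of nodes such that each $L\in Q$ is broken by one of them. All their points
can be taken distinct and outside a prescribed finite set. Doing this $m+1$
times, we obtain nodes $(x_j,y_j,\phi_j)$, $1\le j\le k$, with $2k$ distinct
points, such that the number $b(L)$ of those that break $L$ satisfies
\begin{equation}\label{eq1}
b(L)\,>\,\deg L
\end{equation}
for all $L\in Q$. The inequality is trivial when $\deg L<0$, so it holds for
every parabolic $L$.

\smallskip\noindent
\emph{Smoothing.}
Choose coordinate discs $|u_j|<1$ and $|v_j|<1$, with disjoint closures,
centered at $x_j$ and $y_j$. Trivialize $E_H$ holomorphically over them in
such a way that each $\phi_j$ becomes the identity. Let
$\Delta=\{|t|<1/4\}$, and let $C^\circ\subset C$ be the complement of the
closed discs of radius $1/2$. Glue $C^\circ\times\Delta$ to the surfaces
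\[
B_j\,=\,\{(u_j,v_j)\,:\,|u_j|<1,\ |v_j|<1,\ |u_jv_j|<1/4\}
\]
along $|u_j|>1/2$ and along $|v_j|>1/2$, by setting $t=u_jv_j$. The result is
the usual proper flat family of curves $C_t$, $t\in\Delta$. Here $C_0$ is $C$
with each $x_j$ identified with $y_j$. For $t\ne0$ the curve $C_t$ is smooth
of genus $g=g_C+k$, where $g_C$ is the genus of $C$.

The pullback of $E_H$ to $C^\circ\times\Delta$ and the trivial bundles on the
$B_j$ glue to a holomorphic $H$--bundle on the family. Let $\cV_t$ be the
vector bundle on $C_t$ associated to it for $V$. Then $\cV_0$ is $\cV$ glued
by the maps $\phi_j$. We claim that the associated $G$--bundle on $C_t$ is
stable for all small $t\ne0$.

Suppose not. Then there are nonzero $t_i\to0$ and parabolic line subbundles
$L_i\subset\cV_{t_i}$ with $\deg L_i\ge0$. Fix a point $p\in C$ outside the
discs; it defines a section of the family. As $C_0$ is irreducible, we can
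choose $n\ge3g$ with $H^1(C_0,\cV_0(np))=0$. By Grauert's theorem, the spaces
$H^0(C_t,\cV_t(np))$ form a vector bundle near $t=0$. By Riemann--Roch there
are subspaces
\[
S_i\,\subset\, H^0(C_{t_i},L_i(np))\, ,\qquad \dim S_i\,=\,n+1-g\, .
\]
A subsequence converges, in the Grassmann bundle, to a subspace $S$ of
\[
H^0(C_0,\cV_0(np))\,=\,\{s\in H^0(C,\cV(np))\,:\,
\phi_j(s(x_j))=s(y_j)\ \text{for all } j\}\, .
\]
Since $Y$ is compact, at each point outside the discs the values of $S$ lie
in a single line of type $Y$. By analytic continuation,
$S\subset H^0(C,L(np))$ for a parabolic line subbundle $L\subset\cV$.

From $n+1-g\le h^0(L(np))\le\deg L+n+1$ we get $\deg L\ge-g$. Hence
$L(np-\sum_j(x_j+y_j))$ has degree at least $2g-2k=2g_C$, and its $H^1$
vanishes. So $h^0(L(np))=\deg L+n+1-g_C$, and the values of a section of
$L(np)$ at the $2k$ points can be prescribed independently. The equation
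$\phi_j(s(x_j))=s(y_j)$ imposes two linear conditions if the $j$--th node
breaks $L$, and one otherwise. Therefore
\[
n+1-g\,=\,\dim S\,\le\,\deg L+n+1-g_C-k-b(L)\, .
\]
This says that $b(L)\le\deg L$, contradicting \eqref{eq1}.
\end{proof}

\begin{theorem}\label{thm2}
Let $H\subset G$ be a closed complex subgroup.
\begin{enumerate}
\item If a stable $G$--bundle over a compact K\"ahler manifold has a
holomorphic reduction to $H$, then $H$ satisfies $(*)$.
\item If $H$ satisfies $(*)$, then some stable $G$--bundle over a compact
Riemann surface has a holomorphic reduction $E_H$ to $H$.
\item If in addition $H$ is not a reductive algebraic subgroup, then $E_H$
can be chosen so that it is not preserved.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\Sigma$ be the set of restrictions to $H$ of the characters
$\delta_P$, for the maximal parabolic subgroups $P\supset H$. It is finite,
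since these characters occur in $\bigwedge\fg$. Let $I\subset\Z^\Sigma$ be
the image of $D_H$ under $X\longmapsto(d\sigma(X))_{\sigma\in\Sigma}$.
Condition $(*)$ says that $I$ contains a vector with all coordinates
negative.

Let $E_H$ be a reduction of a stable bundle. Stability, applied to the
reductions $E_HP$, shows that all coordinates of the vector
$(\deg E_H(\sigma))_{\sigma\in\Sigma}$ are negative. By Lemma \ref{lem2}(2),
every integral linear form vanishing on $I$ vanishes on this vector. So the
vector lies in $I\otimes{\mathbb R}$. Approximating it in $I\otimes\Q$ and
clearing denominators gives $(*)$.

(2) Apply Lemma \ref{lem2}(1) to the element $X$ in $(*)$, and then apply
Proposition \ref{prop1}. The resulting Riemann surface $C$ has genus at least
two.

(3) Suppose that $H$ is algebraic but not reductive. By the Borel--Tits
theorem \cite[\S 30.3]{Hu}, it lies in a maximal parabolic subgroup $P$. If
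$E_H$ were preserved, then $E_HP$ would be preserved, and its adjoint bundle
would have degree zero. This contradicts stability.

Suppose that $H$ is not algebraic and $H_0=H_a$. By Lemma \ref{lem1}(3), we
can take $\gamma$ in Lemma \ref{lem2}(1) to have infinite order modulo $H_0$.
Removing discs and attaching handles does not decrease the monodromy group of
the covering $E_H/H_0$. So this covering is not \'etale trivial, and $E_H$ is
not preserved by Theorem \ref{thm1}.

Finally, suppose that $H_0\ne H_a$, and take $E_H$ as in (2). If
$F:=E_H/H_a$ is not \'etale trivial, we are done. Otherwise let $q$ be a
finite \'etale cover with $q^*F$ trivial. The bundle $\ad(F)$ has positive
rank and degree zero, so $H^1(C,\ad(F))\ne0$ by Riemann--Roch. Choose a
$(0,1)$--form $\beta$ with values in $\ad(E_H)$ whose image in $\ad(F)$ has a
nonzero class $\alpha$. Let $E_{H,s}$ be the bundle given by $\db+s\beta$.
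Its extension to $G$ is stable for small $s$. The bundle $q^*(E_{H,s}/H_a)$
is induced from the $A$--bundle with class $s\,q^*\alpha$, which is nonzero
for $s\ne0$. By Lemma \ref{lem1}(4) and Theorem \ref{thm1}, the reduction
$E_{H,s}$ is not preserved for small $s\ne0$.
\end{proof}

\section{Reductions of polystable bundles}\label{se4}

An algebraic subgroup $R$ of a linear algebraic group $R'$ is called
\emph{observable} if it satisfies the following equivalent conditions
\cite{BHM}, \cite[\S 2]{Gr}:
\begin{itemize}
\item $R'/R$ is quasi--affine;
\item $R$ is the stabilizer of a vector in an $R'$--module;
\item every $R$--module is an $R$--submodule of an $R'$--module.
\end{itemize}
Normal subgroups are observable by the first condition. Observability is
transitive by the third.

For a subgroup that is not observable we need a polystable bundle with a
reduction that is not preserved. We construct it over $\PP^1$. The
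construction uses the observable hull, as in \cite{BB}; complete curves on
the homogeneous spaces involved were studied in \cite{BBK}.

Let $H$ be connected and algebraic, with character group $\mathrm X^*(H)$.
Smooth $H$--bundles over a compact Riemann surface are classified by their
type $a\in\pi_1(H)$. Write $a(\chi)$ and $a(W)$ for the degrees of the
bundles associated to a character $\chi$ and a module $W$. This identifies
$\pi_1(H)\otimes\Q$ with $\operatorname{Hom}(\mathrm X^*(H),\Q)$.

\begin{lemma}\label{lem4}
Let $H$ be connected and algebraic, let $a\in\pi_1(H)$, and let $W$ be an
$H$--module of dimension $r>0$. Let $\mu$ be the minimum of
$a(W'')/\dim W''$ over the nonzero quotient modules $W''$ of $W$. Then there
is a holomorphic $H$--bundle $E_H$ of type $a$ over $\PP^1$ such that
$E_H(W)$ is a direct sum of line bundles of degrees greater than $\mu-r$.
\end{lemma}

\begin{proof}
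Choose the holomorphic structure so that $\cW:=E_H(W)$ minimizes the finite
sum
\[
\sum_{j\in\Z}\min\{h^0(\cW(j)),\,h^1(\cW(j))\}\, .
\]
Take any $(0,1)$--form $\beta$ with values in $\ad(E_H)$, and let $\cW_s$ be
the bundle given by $\db+s\beta$. By semicontinuity, no term of the sum
increases for small $s$. Only finitely many $j$ need to be considered here,
since vanishing of $h^0$ passes to smaller $j$ and vanishing of $h^1$ to
larger $j$. By minimality all terms are constant. The Euler characteristics
are also constant, so each $h^0(\cW_s(j))$ is constant for small $s$.

Hence every $u\in H^0(\cW(-j))$ extends to a holomorphic family $u_s$ with
$(\db+s\beta)u_s=0$. Differentiating at $s=0$ shows that $\beta u$ is
$\db$--exact. Therefore
\[
\int_{\PP^1}\langle\beta u,\,w\rangle\,=\,0\qquad\text{for all }\
w\in H^0(\cW^*(j)\otimes K_{\PP^1})\, .
\]
As $\beta$ is arbitrary, $\langle\xi u(x),w(x)\rangle=0$ for all
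$x\in\PP^1$ and $\xi\in\ad(E_H)_x$.

Split $\cW$ into line bundles, and let $F^j$ be the sum of those of degree at
least $j$. Up to twist, the sections $u$ generate $F^j$, and the sections $w$
generate the annihilator of $F^{j-1}$. So
\[
\ad(E_H)\cdot F^j\,\subset\, F^{j-1}\qquad\text{for all } j\, .
\]
Let $e$ be the smallest degree of a summand. Let $j$ be the least integer
greater than $e$ that is not the degree of a summand, so that $j\le e+r$.
Then $F^j=F^{j+1}$, and this subbundle is invariant under $\ad(E_H)$. Since
$H$ is connected, each $F^j(z)$ is a proper $H$--submodule of $W$. By Lemma
\ref{lem3}, the slope of $\cW/F^j$ is at least $\mu$. This slope is also at
most $j-1<e+r$. Hence $e>\mu-r$.
\end{proof}

\begin{proposition}\label{prop2}
Assume that $Z$ is trivial, and let $H\subset G$ be a connected algebraic
subgroup which is not observable. Then there is a holomorphic $H$--bundle
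$E_H$ over $\PP^1$ such that $E_H(\fg)$ is trivial and $\deg\ad(E_H)<0$.
\end{proposition}

\begin{proof}
Let $\Pi\subset\mathrm X^*(H)$ be the monoid of characters by which $H$ acts
on $H$--stable lines in $G$--modules. Let $\Sigma\subset\Pi$ be the finite
set of determinants of the $H$--submodules of $\fg$. Consider the rational
polyhedral cone
\[
{\mathcal P}\,=\,\{a\in\pi_1(H)\otimes\Q\,:\,a(\sigma)\le0\
\text{ for all }\sigma\in\Sigma\}\, .
\]

We first show that $a(\chi)\le0$ for all $a\in{\mathcal P}$ and $\chi\in\Pi$.
We may assume that $a$ comes from $\pi_1(H)$. The $G$--module $\fg$ is
faithful and self--dual, so every irreducible $G$--module occurs in one of
its tensor powers \cite[Proposition 3.1]{De}. Thus $\chi$ is the character of
a line in some $\fg^{\otimes l}$. For $n\ge1$, apply Lemma \ref{lem4} to $na$
and $W=\fg$, for which $\mu=0$. The summands of $E_H(\fg)$ then have degree
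greater than $-\dim\fg$. By self--duality they have degree less than
$\dim\fg$. Since $E_H(\chi)\subset E_H(\fg)^{\otimes l}$, we get
$n\,a(\chi)\le l\dim\fg$ for all $n$. So $a(\chi)\le0$.

Now fix $a\in\pi_1(H)$ in the relative interior of ${\mathcal P}$. If
$\chi\in\Pi$ and $a(\chi)=0$, then $\chi$ vanishes on ${\mathcal P}$, because
it is nonpositive there. By Farkas' lemma, a positive power of $\chi^{-1}$ is
then a product of elements of $\Sigma$. Thus
\begin{equation}\label{eq2}
\chi\in\Pi\, ,\ \ a(\chi)=0\quad\Longrightarrow\quad
\chi^{-n}\in\Pi\ \text{ for some } n\ge1\, .
\end{equation}

Let $\widehat H$ be the subgroup of $G$ fixing all $H$--fixed vectors in all
$G$--modules. It is the smallest observable subgroup containing $H$, so
$\widehat H\ne H$. The $\widehat H$--conjugates of $H$ generate a connected
normal algebraic subgroup of $\widehat H$. This subgroup is observable in
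$G$, so it equals $\widehat H$. Consequently $\widehat H$ is connected, the
$H$--module $W:=\widehat\fh/\fh$ is nonzero, and no proper ideal of
$\widehat\fh$ contains $\fh$. Every character of $\widehat H$ restricts to an
element of $\Pi$, and so does its inverse. Hence $a$ vanishes on the
characters of $\widehat H$. In particular $a(\widehat\fh)=0$. Replacing $a$
by a positive multiple, we may assume that its image in $\pi_1(\widehat H)$
is zero.

We claim that $a$ is positive on every nonzero quotient $\widehat\fh/\fm$ of
$W$. The character of the line $\det\fm\subset\bigwedge\fg$ belongs to $\Pi$,
so $a(\widehat\fh/\fm)=-a(\fm)\ge0$. Suppose that equality holds, and let $v$
span $\det\fm$. By \eqref{eq2}, there are $n\ge1$ and a nonzero vector $w$ in
a $G$--module such that $v^{\otimes n}\otimes w$ is fixed by $H$. It is then
fixed by $\widehat H$, so $\widehat H$ stabilizes the line $\C v$. Hence
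$\fm$ is a proper ideal of $\widehat\fh$ containing $\fh$, which is
impossible. This proves the claim.

Replace $a$ by a large multiple. By Lemma \ref{lem4} there is a holomorphic
$H$--bundle $F_H$ of type $a$ with $H^1(\PP^1,F_H(W))=0$. Its extension to
$\widehat H$ is smoothly trivial. So this extension is given by an operator
$\db+\beta$, with $\beta$ an $\widehat\fh$--valued $(0,1)$--form. Let $E_s$
be the $\widehat H$--bundle given by $\db+s\beta$, $s\in\C$. The vector
bundle $E_s(\fg)$ has degree zero, so it is trivial exactly when
$H^0(E_s(\fg)(-1))=0$. This holds at $s=0$, and therefore for all $s$ outside
a discrete subset of $\C$.

The reduction $F_H\subset E_1$ is a section of $E_1/H$ with normal bundle
$F_H(W)$. By Kodaira's stability theorem \cite{Kod}, a compact submanifold
whose normal bundle has vanishing $H^1$ persists under small deformations of
the ambient manifold. So for all $s$ close to $1$, the bundle $E_s$ has a
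holomorphic reduction $E_H$ of type $a$. Choose such an $s$ with $E_s(\fg)$
trivial. Then $E_H(\fg)$ is trivial, and
$\deg\ad(E_H)=a(\fh)=-a(W)<0$.
\end{proof}

\begin{theorem}\label{thm3}
Let $H\subset G$ be a closed complex subgroup with finitely many components,
and fix a compact Riemann surface $C$ of positive genus. The following are
equivalent.
\begin{enumerate}
\item[(a)] Over every compact K\"ahler manifold, every holomorphic reduction
to $H$ of a polystable $G$--bundle is preserved.
\item[(b)] Over $C$, every holomorphic reduction to $H$ of a polystable
$G$--bundle is preserved.
\item[(c)] The subgroup $H_aZ$ is observable in $G$, and every semisimple
element of $\fg$ lying in $\fh$ lies in $\fh_a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). We show that (b) fails if either part of (c) fails.

Suppose that $H_aZ$ is not observable. Then the image $H'$ of $H_a$ in $G/Z$
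is not observable in $G/Z$. Take the $H'$--bundle over $\PP^1$ given by
Proposition \ref{prop2}. The map $\pi_1(H_a)\longrightarrow\pi_1(H')$ has
finite cokernel. Pull the bundle back by a nonconstant map
$C\longrightarrow\PP^1$ whose degree is divisible by the order of this
cokernel. The pullback lifts to a smooth $H_a$--bundle. Its holomorphic
structure lifts too, since $\fh_a\longrightarrow\fh'$ is surjective and
$\dim C=1$. Let $E_H$ be the extension of the lift to $H$. Then $\ad(E_G)$ is
trivial, so $E_G$ is polystable \cite[Corollary 3.8]{AB}. The group $H_a$
acts trivially on $\fh/\fh_a$ and on the kernel of
$\fh_a\longrightarrow\fh'$. Hence $\deg\ad(E_H)<0$, and $E_H$ is not
preserved.

Suppose that $X\in\fh\setminus\fh_a$ is semisimple. Then $X$ lies in the Lie
algebra ${\mathfrak t}$ of a maximal torus of $G$. Let $\tau$ be the
conjugation of ${\mathfrak t}$ with respect to its compact form, and let
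$\eta\ne0$ be a holomorphic $1$--form on $C$. Let $E_H$ be the trivial smooth
bundle with the holomorphic structure $\db+\overline\eta X$. The connection
$d+\overline\eta X+\eta\,\tau(X)$ on $E_G$ is flat and unitary, so $E_G$ is
polystable. The bundle $E_H/H_a$ is induced from the $A$--bundle with the
nonzero class $[\overline\eta]\otimes(X\bmod\fh_a)$. By Lemma \ref{lem1}(4)
and Theorem \ref{thm1}, the reduction $E_H$ is not preserved. Thus (b)
implies (c).

Now assume (c), and let $E_H$ be a holomorphic reduction of a polystable
bundle over a compact K\"ahler manifold $M$. Passing to a component of
$E_H/H_0$, we may assume that $H$ is connected. Then $A=H/H_a$ is Zariski
dense in $\overline H/H_a$, so the latter group is connected and abelian.
Write
\[
\overline H/H_a\,=\,T\times U\, ,
\]
with $T$ a torus and $U$ a vector group. The group $\overline H$ acts
trivially on $\overline\fh/\fh_a$. So its determinants on $\fh$ and on
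$\overline\fh$ are the same character $\delta$. This character extends to
$\overline HZ$, and is trivial on $Z$.

As $H_aZ$ is observable, some $G$--module $V$ contains a line on which $H_aZ$
acts by $\delta^{-1}$. Replacing $V$ by $V^Z$, we may assume that $Z$ acts
trivially on $V$. The abelian group $A$ acts on the nonzero space
$(V\otimes\delta)^{H_a}$, so it has an eigenvector there, with character
$\psi$ say. Thus $E_H(\psi\delta^{-1})$ is a subbundle of $E_G(V)$, and by
(B2) its degree is at most zero. The bundle $E_H(\psi)$ is topologically
trivial, because $A$ is contractible. Hence $\deg E_H(\delta)\ge0$. By the
inequality in Theorem \ref{thm1},
\[
\deg\ad(E_H)\,=\,\deg\ad(E_{\overline H})\,=\,\deg E_H(\delta)\,=\,0\, ,
\]
where $E_{\overline H}=E_H\overline H$. In particular $E_{\overline H}$ is
preserved.

The induced connection on the associated $U$--bundle has relatively compact,
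hence trivial, holonomy. So this $U$--bundle is holomorphically trivial. In
other words, the class of $E_H/H_a$ in $H^1(M,\cO_M)\otimes A$ maps to zero
in $H^1(M,\cO_M)\otimes U$. It remains to check that the linear map
$A\longrightarrow U$ is injective. Let $X\in\fh$ map to zero in
$\operatorname{Lie}(U)$, and let $X=X_s+X_n$ be its Jordan decomposition in
$\overline\fh$. The image of $X$ in $\overline\fh/\fh_a$ is semisimple, so
$X_n\in\fh_a$. Then $X_s\in\fh$, and (c) gives $X_s\in\fh_a$. So
$X\in\fh_a$, as required. Therefore $E_H/H_a$ is trivial, and $E_H$ is
preserved by Theorem \ref{thm1}.
\end{proof}

If $H$ is algebraic, then $\fh=\fh_a$, and $G/H_aZ$ is a finite \'etale
Galois cover of $G/HZ$. So (c) says that $G/HZ$ is quasi--affine. For such
$H$, condition $(*)$ can also be expressed through observable subgroups.

\begin{corollary}\label{cor2}
Let $H\subset G$ be algebraic. Some stable $G$--bundle has a holomorphic
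reduction to $H$ if and only if the smallest observable subgroup $R$ of $G$
containing $HZ$ lies in no proper parabolic subgroup.
\end{corollary}

\begin{proof}
By Theorem \ref{thm3}, every holomorphic reduction of a stable bundle to $R$
is preserved. If $R$ lies in a maximal parabolic subgroup $P$, such a
reduction would give a reduction $E_P$ with $\deg\ad(E_P)=0$. So no stable
bundle reduces to $R$, or to $H$.

Conversely, suppose that no stable bundle reduces to $H$, so that $(*)$
fails. Apply Gordan's alternative to the lattice $I$ in the proof of Theorem
\ref{thm2}. It gives maximal parabolic subgroups $P_1,\ldots,P_k\supset H$,
with $k\ge1$, and positive integers $n_i$, such that the differential of
$\chi=\prod_i\delta_{P_i}^{n_i}$ vanishes on $D_H$. Since $D_H$ contains the
derivatives of all cocharacters of $H$, the character $\chi$ is trivial on
$H_0$. Multiplying the $n_i$ by a common integer makes it trivial on $H$. Let
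$v_i$ span $\det\fp_i$. The stabilizer of $\bigotimes_i v_i^{\otimes n_i}$ is
observable, contains $HZ$, and lies in $P_1$.
\end{proof}

\begin{example}\label{ex1}
Let $U\cong\C^n$ be a commutative unipotent algebraic subgroup of $G$, and
let $\Gamma\subset U$ be a discrete subgroup. Then $H=\Gamma$ satisfies (c).
Let $E_\Gamma$ be a holomorphic reduction of a polystable bundle over $M$. By
Theorem \ref{thm1} the reduction $E_\Gamma U$ is preserved. Its holonomy is
relatively compact in $U$, hence trivial. So $E_\Gamma U=M\times U$ with the
trivial connection, and $E_\Gamma$ is given by a holomorphic map
$M\longrightarrow U/\Gamma$. It is preserved exactly when this map is
constant. Conversely, each such map gives a reduction of the trivial
$G$--bundle.

Thus (a) holds for $\Z\subset\C$ and fails for $\Z+\sqrt{-1}\,\Z\subset\C$,
although these groups have the same identity component and the same Zariski
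closure. If $U/\Gamma$ is a compact two--dimensional torus containing no
curve, then (b) holds for every $C$, while (a) fails. So the assumption on
the components cannot be dropped from Theorem \ref{thm3}.
\end{example}

\end{document}
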